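\documentclass[11pt]{amsart}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
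\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ThmA}{Let $G$ be a connected semisimple group with center $Z$, and let $F_m\neq\varnothing$ be its fixed locus of Borel type and degrees $m=(m_i)$. For $a\in\cA^0$, the number $|\cL_m\cap h^{-1}(a)|$ is the coefficient of $\prod_i t_i^{m_i}$ in
\[|Z|^{2g}\prod_i Q_i^{\,|W\omega_i|(g-1)},\qquad
Q_i=\begin{cases}1&\text{if $\omega_i^\vee$ is a coroot,}\\ (1+t_i)^2&\text{if $2\omega_i^\vee$ is a coroot,}\\ 1+t_i+t_{i^*}&\text{otherwise.}\end{cases}\]}

\newcommand{\ThmB}{Let $G=\SL(n,\C)$ with $n\ge3$, and let $F_m\ne\varnothing$. Then $\cL_m$ has a hyperholomorphic mirror if and only if
\[m_im_{n-i}=0\ \text{ for all } i<n/2,\qquad\text{and}\qquad m_{n/2}\le1\ \text{ if $n$ is even}.\]
If these conditions hold, $\varpi_*\bigotimes_i\Lambda^{m_i}\mathbb D_i$ is such a mirror, of multiplicity one. If they fail, there is no hyperholomorphic mirror of any multiplicity.}

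\title[Zero velocity Lagrangians]{Zero velocity Lagrangians: intersection numbers and hyperholomorphic mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gothen, Oliveira and Pereira counted the points in which a zero velocity Lagrangian of type $(1,\dots,1)$ meets a generic fiber of the $\SL(n,\C)$ Hitchin map, and conjectured that its Fourier--Mukai transform gives a hyperholomorphic mirror. We extend their formula to every semisimple group. We then determine exactly which of their Lagrangians have a hyperholomorphic mirror. When it exists, it can be built from exterior powers of Dirac--Higgs bundles. In the remaining cases, which occur in every rank $n\ge3$ and every genus $g\ge2$, the transform has no hyperholomorphic extension across the smooth Hitchin fibers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\ge2$. The moduli space $\cM$ of Higgs bundles on $X$ is hyperk\"ahler, and the Hitchin map $h:\cM\to\cA$ makes it an integrable system \cite{Hit87}. According to Kapustin and Witten \cite{KW}, a complex Lagrangian in $\cM$ (a BAA-brane) should be mirror to a hyperholomorphic object (a BBB-brane) on the moduli space of the Langlands dual group. If the Lagrangian is generically finite over $\cA$, this object should be a vector bundle, whose rank is the number of points of the Lagrangian in a generic fiber.

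Hausel and Hitchin \cite{HH} carried out this program for very stable upward flows of the $\C^*$-action. Gothen, Oliveira and Pereira \cite{GOP} introduced a second family of Lagrangians, made of the points which reach a given fixed component with zero velocity. For $\SL(n,\C)$, consider the locus $F_m$ of fixed points of the form $L_1\to\dots\to L_n$, where the $i$-th map has $m_i$ zeros, and let $\cL_m$ be its Lagrangian. They compute $|\cL_m\cap h^{-1}(a)|$ for generic $a$ \cite[Theorem 5.12]{GOP}, and they assemble the Fourier--Mukai transforms of these finite sets into a bundle $\Lambda^0_m$ over a dense open set of the base \cite[Theorem 6.7]{GOP}. They conjecture that $\Lambda_m^0$ corresponds to a hyperholomorphic mirror of $\cL_m$. We strengthen both theorems.

Our first result removes the restriction on the group. The analogues of chains of line bundles are the fixed points of Borel type studied by Gonz\'alez \cite{Gon}. Write $W$ for the Weyl group, $\omega_i$ and $\omega_i^\vee$ for the fundamental weights and coweights, and define $i^*$ by $-\omega_i\in W\omega_{i^*}$. The dense open set $\cA^0\subset\cA$ is given in Definition \ref{def:A0}.

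\medskip
\noindent\textbf{Theorem \ref{thm:A}.} \textit{\ThmA}

The proof in \cite{GOP} rests on very stable fixed points, and outside type $A$ a component often has none \cite{Gon}. We reduce the count to a local problem on $X$ instead. The first case of the formula is a new phenomenon: every simple group outside type $A$ has a node $i$ such that $\cL_m$ misses the generic fiber whenever $m_i>0$.

We then return to $\SL(n,\C)$ and the conjecture. A mirror should not stop at the boundary of $\cA^0$, whose general point may well have a smooth Hitchin fiber. We ask that it be a vector bundle over the set $\cA^1\supset\cA^0$ of smooth spectral curves on which no proper partial sum of eigenvalues vanishes identically. On each fiber over $\cA^0$ it should restrict to $r$ copies of the Fourier--Mukai transform, and we call $r$ its multiplicity (Definition \ref{def:mirror}). Any extension of $\Lambda_m^0$ is a mirror in this sense. Let $\mathbb D_i$ be the Dirac--Higgs bundle of $\Lambda^{n-i}\C^n$ and $\varpi$ the quotient map to the $\PGL(n,\C)$ moduli space.

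\medskip
\noindent\textbf{Theorem \ref{thm:B}.} \textit{\ThmB}
\medskip

For instance, $\Lambda^0_m$ has no hyperholomorphic extension when $m=(1,0,\dots,0,1)$, and this component exists for all $n\ge3$ and $g\ge2$.

The use of exterior powers of Dirac--Higgs bundles as mirrors is due to Hitchin \cite{Hit16}, for $\mathrm U(p,p)$, and was developed in \cite{Gai,HLM}. Most of our work goes into the converse. When the conditions of the theorem fail, the closure of $\cL_m$ has a singularity modeled on Givental's open Whitney umbrella \cite{Giv}. We show that a hyperholomorphic mirror would have to be the transform of a vector bundle on the normalization, and that the umbrella prevents such a transform from deforming along the twistor family, already to first order.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:zv} gives local equations for $\cL_m$. The intersection formula is proved in Section \ref{sec:count}. We construct the hyperholomorphic bundles in Section \ref{sec:mirror} and establish the obstruction in Section \ref{sec:obs}.

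\section{Preliminaries}\label{sec:prelim}

\subsection{The Hitchin system}

Let $G$ be a connected semisimple complex group with center $Z$. Fix a maximal torus $T$ and a Borel subgroup $B=TN$, with simple roots $\alpha_i$ and Chevalley generators $e_i,f_i$. Let $\fg=\bigoplus_j\fg_j$ be the grading by height and $\chi:\fg\to\fc=\ft/W$ the adjoint quotient. We write $K$ for the canonical bundle of $X$ and $\cM$ for the moduli space of polystable $G$-Higgs bundles. The Hitchin map sends $(E,\Phi)$ to $\chi(\Phi)$, a section of the $K$-twist $\fc_K$ of $\fc$.

We will use Kostant's theorem \cite{Kos}, which holds for all reductive groups, in the following form: the restriction of $\chi$ to $\sum_if_i+\fb$ is a trivial $N$-torsor over $\fc$.

\subsection{Fixed points of Borel type}\label{sub:borel}

A stable Higgs bundle is a fixed point \emph{of Borel type} if it reduces to $T$ with Higgs field $\sum_i\Phi_if_i$, where every $\Phi_i$ is a non-zero section of a line bundle. Set $\delta_i=\operatorname{div}\Phi_i$, and let $F_m$ be the locus of such points with $\deg\delta_i=m_i$. We treat $F_m$ as a whole even when it is disconnected, and we always assume that it is non-empty. The Higgs field is generically regular nilpotent, so the only parabolic reductions it preserves are the standard ones containing the opposite Borel subgroup. Stability therefore depends only on $m$.

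Let $W_m^+$ be the set of points with $\lim_{t\to0}(E,t\Phi)\in F_m$. By \cite[Proposition 3.4]{HH} and \cite[Section 3]{Gon}, it consists of the Higgs bundles with a reduction to $B$ in which, locally,
\begin{equation}\label{eq:local}
\Phi=\sum_i\Phi_if_i+\phi_0+\phi_+,\qquad \phi_0\in\ft,\quad\phi_+\in\mathfrak n,
\end{equation}
and whose associated graded object lies in $F_m$. We call this the \emph{Simpson reduction}. Multiplying the $\fg_j$-components of the Dolbeault operator by $t^j$, and those of $\Phi$ by $t^{j+1}$, extends the orbit to a $\C^*$-equivariant family of stable Higgs bundles over $\C$, from which the reduction can be recovered. The stack of stable Higgs bundles is separated, so the Simpson reduction is unique. Automorphisms of $(E,\Phi)$ thus preserve it, and are central by Kostant's theorem. In particular $\cM$ is smooth along $W_m^+$.

\section{Zero velocity Lagrangians}\label{sec:zv}

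\begin{deff}[\cite{GOP}]
The \emph{zero velocity locus} $\cL_m\subset W_m^+$ is the set of points whose extended orbit $\C\to\cM$ has vanishing derivative at $t=0$.
\end{deff}

As in \cite[Theorem 3.6]{GOP}, this locus is Lagrangian. Indeed, in homogeneous coordinates on the affine fibration $W_m^+\to F_m$ it is cut out by the coordinates of weight one, so it carries no non-zero $2$-form of weight one. It is half-dimensional because the symplectic form pairs the weights $j$ and $1-j$.

\begin{prop}\label{prop:zv}
A point of $W_m^+$ lies in $\cL_m$ if and only if, in every local expression \eqref{eq:local}, $\Phi_i$ divides $\omega_i(\phi_0)$ for all $i$. In that case there are local frames with $\phi_0=0$.
\end{prop}

\begin{proof}
The velocity lies in the weight one part of the tangent space at the limit $\mathcal E$. This is $\mathbb H^1$ of the complex $\mathcal E(\fg_1)\to\ft\otimes K$ given by $e_i\mapsto-\Phi_i\alpha_i^\vee$. The map is injective with cokernel $\bigoplus_iK|_{\delta_i}$. So the velocity can be computed in local holomorphic frames, where it is the image of $\phi_0$ in the cokernel. Finally, conjugation by $\exp(\sum u_ie_i)$ adds $\sum u_i\Phi_i\alpha_i^\vee$ to $\phi_0$.
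\end{proof}

\section{Intersection with a generic fiber}\label{sec:count}

\subsection{The count for a semisimple group}

Consider the arrangement in $\ft$ formed by the root hyperplanes and the $W$-translates of the $\ker\omega_i$. Let $R\in\C[\fc]$ be a reduced equation of its image. It is weighted homogeneous, so $R(a)$ is a section of a power of $K$.

\begin{deff}\label{def:A0}
We denote by $\cA^0$ the set of $a\in\cA$ for which $R(a)$ has only simple zeros.
\end{deff}

This set is open, and it is non-empty by Bertini's theorem because $\cA$ surjects onto each fiber of $\fc_K$. Let $a\in\cA^0$, let $c$ be a zero of $R(a)$ and choose $s\in\ft$ over $a(c)$. Then $a(c)$ is a smooth point of $\{R=0\}$. It is not a singular point of the discriminant, so the stabilizer of $s$ has order at most two. Hence $s$ lies on exactly one hyperplane $H$ of the arrangement, since a second one would give a second local branch.

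Suppose that $G$ is adjoint, and fix a coordinate $z$ centered at a point $c\in X$. A \emph{local solution} is a germ $x(z)$ of the form \eqref{eq:local}, taken up to $B$-valued gauge transformations, such that $\chi(x)=a$, no $\Phi_i$ is zero, and $\Phi_i$ divides $\omega_i(\phi_0)$ for all $i$. Its \emph{weight} is $\prod_it_i^{\ord\Phi_i}$. Let $P_c$ be the sum of the weights of all local solutions.

\begin{prop}\label{prop:local}
Let $a\in\cA^0$. Then $P_c=1$, unless $R(a)(c)=0$ and $H$ is conjugate to some $\ker\omega_i$. In that case:
\begin{enumerate}
\item if $H$ is not a root hyperplane, then $P_c=1+t_i+t_{i^*}$;
\item if $\omega_i^\vee$ is a coroot, then $P_c=1$;
\item if $2\omega_i^\vee$ is a coroot, then $P_c=1+t_i$.
\end{enumerate}
\end{prop}

\begin{proof}
The cases are exhaustive. Indeed, if $\ker\omega_i=\ker\beta$ for a positive root $\beta$, then $\beta^\vee=k\omega_i^\vee$ for a positive integer $k$, and $k$ divides $\beta(\beta^\vee)=2$.

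By Kostant's theorem there is exactly one solution of weight $1$. Let $\mathfrak p_i\supset\fb$ be the maximal parabolic subalgebra not containing $f_i$, with Levi factor $\mathfrak l_i$, Weyl group $W_i$, and $N_i=\exp(\mathfrak n\cap\mathfrak l_i)$. Note that $N_i$ fixes $f_i$. An element of $\fg_{-1}\oplus\mathfrak n$ with no $f_i$-component lies in $\mathfrak p_i$ and is killed by the character $\omega_i$, so its semisimple part is conjugate into $\ker\omega_i$. Hence the polynomial $R\circ\chi$ on $\fg_{-1}\oplus\mathfrak n$ is divisible by every $f_i$-coordinate. By Proposition \ref{prop:zv}, $\prod_i\Phi_i$ divides $R(a)$. Thus any other solution has weight $t_i$, for an index $i$ such that $H$ is conjugate to $\ker\omega_i$. We normalize it by $\Phi_i=z$ and $\Phi_j=1$ for $j\ne i$, which leaves the $N$-valued gauge transformations.

(1) The element $x(0)$ is regular semisimple, so some Borel subalgebra containing it is opposite to $\fb$. This extends to a holomorphic family of Borel subalgebras containing $x(z)$ and opposite to $\fb$. After a gauge transformation we therefore have
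\[x=x_\lambda:=zf_i+\sum_{j\ne i}f_j+\lambda(z),\]
where $\lambda$ is one of the $|W|$ lifts of $a$ to $\ft$. By Kostant's theorem for $\mathfrak l_i$, the germs $x_\lambda$ and $x_{w\lambda}$ are equivalent for $w\in W_i$. There are no other equivalences, because the image of $x(0)\in\mathfrak p_i$ in $\ft/W_i$ is gauge invariant. The divisibility condition reads $\omega_i(\lambda(0))=0$. So the solutions of weight $t_i$ correspond to the elements of $W\omega_i$ vanishing on $H$. Fundamental weights are primitive, so exactly two elements of $\bigcup_jW\omega_j$ vanish on $H$, and they are opposite to each other. This proves (1).

(2) Let $\beta^\vee=\omega_i^\vee$, and suppose that $x$ has weight $t_i$. After conjugating by a constant element of the parabolic subgroup, $x(0)\in\ker\beta+\fg_\beta$, and the semisimple part of $x(0)$ is killed by no root other than $\pm\beta$. The germ $x$ still lies in the sum of the eigenspaces of $\operatorname{ad}\omega_i^\vee$ with eigenvalue at least $-1$, so it has no component in $\fg_{-\beta}$. The differential of $R\circ\chi$ at $x(0)$ kills $[\fg,x(0)]$, which contains all root spaces other than $\fg_{\pm\beta}$. It also kills $\ft+\fg_\beta$, on which $R\circ\chi$ is divisible by $\beta^2$. Therefore it kills $x'(0)$ and $R(a)$ has a multiple zero, a contradiction.

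(3) Let $\beta^\vee=2\omega_i^\vee$. Roots pair with $\beta^\vee$ to at most $3$, so $\omega_i^\vee$ is minuscule. Conjugation by $z^{\omega_i^\vee}$ turns our germs into the germs $y(z)\in\sum f_j+\fb$ with $y(0)\in\sum f_j+(\fb\cap\mathfrak l_i)$, and our gauge transformations into the $N$-valued ones with $n(0)\in N_i$. By Kostant's theorem for $\fg$, every $y(0)$ over $a(c)$ occurs, and it determines $y$ up to a transformation with $n(0)=1$. By Kostant's theorem for $\mathfrak l_i$, the classes then correspond to the points of $\ft/W_i$ over $a(c)$. The divisibility condition selects those in $\ker\omega_i$. If $s$ and $ws$ both lie in $\ker\omega_i$, then $w\omega_i=\pm\omega_i$. Since the reflection in $\beta$ fixes $s$ and negates $\omega_i$, we get $ws\in W_is$. So there is exactly one solution of weight $t_i$.
\end{proof}

\begin{theorem}\label{thm:A}
\ThmA
\end{theorem}

\begin{proof}
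Suppose first that $G$ is adjoint. By Kostant's theorem, away from the $\delta_i$ a Higgs bundle with its Simpson reduction is uniquely isomorphic to the point of the Hitchin section over $a$. Hence any collection of local solutions glues in a unique way. As stability depends only on $m$ and the Simpson reduction is unique, the number we want is the coefficient of $\prod t_i^{m_i}$ in $\prod_cP_c$.

The invariant polynomial $\prod_{\mu\in W\omega_i}\mu$, evaluated on $a$, has $|W\omega_i|(2g-2)$ zeros. They are located at the points where $H$ is conjugate to $\ker\omega_i$. They are double in case (1) with $i=i^*$, and simple otherwise. Thus $\prod_cP_c=\prod_iQ_i^{|W\omega_i|(g-1)}$.

For general $G$, whether an adjoint $B$-bundle lifts depends only on $m$, so all of ours lift. The lifts form a torsor under $H^1(X,Z)$. They are pairwise non-isomorphic as Higgs bundles, since the adjoint Higgs bundle has no automorphisms.
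\end{proof}

\begin{example}
For $\SL(2,\C)$ the polynomial is $2^{2g}(1+t)^{4g-4}$. For $\SL(n,\C)$ with $n\ge3$, every node is in the last case, with $i^*=n-i$ and $|W\omega_i|=\binom ni$. This recovers \cite[Proposition 4.11 and Theorem 5.12]{GOP}. For $G_2$ both fundamental coweights are coroots, so only the Hitchin section $\cL_0$ meets the generic fiber.
\end{example}

\subsection{Spectral data}

From now on $G=\SL(n,\C)$ with $n\ge3$. Then $R$ is the product of the discriminant and the irreducible polynomials $R_i=R_{n-i}$, $i\le n/2$, where $R_i$ vanishes when some $i$ eigenvalues add up to zero. For $a\in\cA^0$, the number $n_i$ of zeros of $R_i(a)$ is $\binom ni(2g-2)$, or half of this if $i=n/2$.

In a chain $L_1\to\dots\to L_n$ we have $\deg L_j-\deg L_{j+1}=2g-2-m_j$. Triviality of the determinant forces $n$ to divide $\sum(n-j)m_j$. Stability says that $\deg(L_1\cdots L_k)>0$ for $0<k<n$. These degrees are positive combinations of the numbers $2g-2-m_j$, so stability is preserved when the $m_j$ decrease. Also $\deg L_1>0>\deg L_n$, which gives
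\begin{equation}\label{eq:bound}
\textstyle\sum_jm_j<(n-1)(2g-2)\le n_i\quad\text{for all }i.
\end{equation}

Let $\pi:X_a\to X$ be a smooth spectral curve. The points of $h^{-1}(a)$ are the line bundles on $X_a$ whose direct image has trivial determinant \cite{BNR}. The next lemma is a variant of \cite[Proposition 5.18]{HH} which allows multiple points.

\begin{lemma}\label{lem:spectral}
Let $\Gamma$ be an effective divisor on $X_a$ which lies over the complement of the branch locus and contains no fiber. Let $0=\mu_1(c)\le\dots\le\mu_n(c)$ be its multiplicities over $c$, and set $\delta_k=\sum_c(\mu_{k+1}(c)-\mu_k(c))\,c$. Suppose that $\deg\delta_k\le m_k$ for all $k$. Then a point $y=\pi^*L(\Gamma)$ of $h^{-1}(a)$ flows to a fixed point of Borel type with divisors $\delta_k$, and $y$ determines $(L,\Gamma)$.
\end{lemma}

\begin{proof}
Let $v$ be a local generator of $L\subset E=\pi_*y$, and let $E_k$ be the saturation of the span of $v,\Phi v,\dots,\Phi^{k-1}v$. Away from $\pi(\Gamma)$ the vectors $v,\dots,\Phi^{n-1}v$ form a frame. Near $c\in\pi(\Gamma)$ we have $v=(z^{\mu_1},\dots,z^{\mu_n})$ in a frame of eigenvectors. By Vandermonde's formula, $v\wedge\dots\wedge\Phi^{k-1}v$ vanishes to order $\mu_1+\dots+\mu_k$. So the graded chain has divisors $\delta_k$, and it is stable. Thus $E_\bullet$ is the Simpson reduction. Its uniqueness determines $L=E_1$, and $\Gamma$ is the divisor of $\pi^*L\to y$.
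\end{proof}

\begin{deff}
An \emph{$i$-block} is a set of $n-i$ points of an unramified fiber of $\pi$ whose sum is zero. A \emph{configuration of type $m$} consists of $m_i$ $i$-blocks for each $i$, all lying over distinct points of $X$.
\end{deff}

For $a\in\cA^0$, there are exactly two blocks over each zero of $R_i(a)$: an $i$-block and its complement, which is an $(n-i)$-block.

\begin{cor}[{cf.\ \cite[Section 6.2]{GOP}}]\label{cor:points}
For $a\in\cA^0$, the points of $\cL_m\cap h^{-1}(a)$ are the bundles $\pi^*L(\Gamma)$, where $\Gamma$ is the divisor of a configuration of type $m$ and $L$ is one of the $n^{2g}$ line bundles making the determinant trivial.
\end{cor}

\begin{proof}
At a point $c$ below an $i$-block of $\Gamma$, the space $(E_i)_c$ is the sum of the eigenlines outside the block. So $\Phi_c$ is traceless on it, which is the condition of Proposition \ref{prop:zv}. These points are distinct by Lemma \ref{lem:spectral}, and there are no others by Theorem \ref{thm:A}.
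\end{proof}

\section{A hyperholomorphic mirror}\label{sec:mirror}

\subsection{The Fourier--Mukai transform}

Let $\cA^1$ be the set of $a$ such that $X_a$ is smooth and $R(a)\not\equiv0$, and put $\cM^1=h^{-1}(\cA^1)$. Since $\pi^*$ is injective on $\Jac(X)$ \cite{BNR}, the group $\Jac(X)[n]$ acts freely on $\cM^1$. It preserves the hyperk\"ahler structure, and the quotient $\varpi:\cM^1\to\check\cM^1$ is open in the $\PGL(n,\C)$ moduli space. Write $\check h$ for its Hitchin map and $M_a=\check h^{-1}(a)$.

A choice of $K^{1/2}$ identifies $h^{-1}(a)$ with the Prym variety of $\pi$, and $M_a$ with its dual $\Jac(X_a)/\pi^*\Jac(X)$. So each $y\in h^{-1}(a)$ defines $\cP_y\in\operatorname{Pic}^0(M_a)$. For $a\in\cA^0$, the Fourier--Mukai transform of $\cL_m\cap h^{-1}(a)$ is
\[S_m(a)=\bigoplus_{y\in\cL_m\cap h^{-1}(a)}\cP_y.\]
This is the restriction to $M_a$ of the bundle $\Lambda_m^0$ of \cite{GOP}.

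\begin{deff}\label{def:mirror}
A \emph{mirror} of $\cL_m$ of multiplicity $r\ge1$ is a holomorphic vector bundle $V$ on $\check\cM^1$ with $V|_{M_a}\cong S_m(a)^{\oplus r}$ for all $a\in\cA^0$. It is \emph{hyperholomorphic} if its holomorphic structure comes from a connection whose curvature has type $(1,1)$ for every complex structure of the hyperk\"ahler family.
\end{deff}

Let $\mathbb F$ be a universal line bundle on $h^{-1}(a)\times X_a$. Then $\det\pi_*\mathbb F$ is pulled back from a line bundle $\mathbb N$ on $h^{-1}(a)$. For a divisor $\Gamma$ on $X_a$, let $\mathbb F_\Gamma$ be the tensor product of the restrictions of $\mathbb F$ at the points of $\Gamma$, with multiplicities. On divisors of degree zero this is the autoduality of the Jacobian, and on a fiber of $\pi$ it gives $\mathbb N$. Hence $\varpi^*\cP_y\cong\mathbb F_\Gamma\otimes\mathbb N^{-\deg\Gamma/n}$ for $y=\pi^*L(\Gamma)$. The kernel of $y\mapsto\varpi^*\cP_y$ is $\pi^*\Jac(X)[n]$, so
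\begin{equation}\label{eq:push}
\varpi_*\big(\mathbb F_\Gamma\otimes\mathbb N^{-\deg\Gamma/n}\big)\cong\bigoplus_L\cP_{\pi^*L(\Gamma)},
\end{equation}
where the sum runs over the $n^{2g}$ choices of $L$.

\subsection{Construction via Dirac--Higgs bundles}

For $(E,\Phi)\in\cM^1$, the induced Higgs field $\Lambda^{n-i}E\to\Lambda^{n-i}E\otimes K$ is generically invertible. This complex therefore has only $\mathbb H^1$, which is the space of sections of its cokernel. These spaces form the \emph{Dirac--Higgs bundle} $\mathbb D_i$, a twisted bundle on which the center acts with weight $n-i$. Since $n$ divides $\sum(n-i)m_i$, the product $\bigotimes_i\Lambda^{m_i}\mathbb D_i$ is an ordinary vector bundle on $\cM^1$, and we set
\[\mathbb V_m=\varpi_*\bigotimes_{i=1}^{n-1}\Lambda^{m_i}\mathbb D_i.\]

\begin{prop}\label{prop:hyper}
The bundle $\mathbb V_m$ has a unitary hyperholomorphic connection.
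\end{prop}

\begin{proof}
As $\varpi$ is a covering of hyperk\"ahler manifolds, it suffices to treat $\mathbb D_i$. This is Hitchin's construction \cite[Section 7]{Hit16}; see \cite{Gai,FH} for arbitrary representations. We recall the argument. The spaces of $\Lambda^{n-i}E$-valued forms are associated to the principal gauge bundle over $\cM^1$, whose natural connection is hyperholomorphic, as for any hyperk\"ahler quotient. Put $D''=\db_E+\Phi$ and $D'=\partial_E+\Phi^*$. For $\zeta\in\C$, the differential $D''+\zeta D'$ varies holomorphically for the complex structure with twistor parameter $\zeta$. By the K\"ahler identities, its Laplacian is $1+|\zeta|^2$ times that of $D''$. So for every $\zeta$ its cohomology is the same bundle $\mathbb D_i$ of harmonic one-forms. The Chern connection of the cohomology is the orthogonal projection of the ambient connection, and thus does not depend on $\zeta$.
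\end{proof}

Let $\mathbf 1_i$ be the $i$-th unit vector. For $i\le n/2$, put $s_i=m_i+m_{n-i}$ if $i<n/2$ and $s_{n/2}=m_{n/2}$.

\begin{prop}\label{prop:decomp}
For $a\in\cA^0$ we have
\[\mathbb V_m|_{M_a}\cong\bigoplus_kS_{m(k)}(a)^{\oplus c_k},\qquad c_k=\prod_{i\le n/2}\binom{n_i-s_i+2k_i}{k_i},\]
where $k=(k_i)_{i\le n/2}$ runs over the non-negative integer vectors for which $m(k)=m-\sum k_i(\mathbf 1_i+\mathbf 1_{n-i})$ has non-negative entries.
\end{prop}

\begin{proof}
The Higgs field of $\Lambda^{n-i}E$ has one simply vanishing eigenvalue for each $i$-block. So over $h^{-1}(a)$ we have $\mathbb D_i\cong\bigoplus_\Sigma\mathbb F_\Sigma\otimes\mathbb N^{-(n-i)/n}$, summed over the $i$-blocks $\Sigma$. Thus $\bigotimes\Lambda^{m_i}\mathbb D_i$ is the sum of the bundles $\mathbb F_\Gamma\otimes\mathbb N^{-\deg\Gamma/n}$, over all choices of $m_i$ distinct $i$-blocks for each $i$. Such a choice may contain pairs of complementary blocks, say $k_i$ pairs over the zeros of $R_i(a)$. Each pair is a whole fiber, so removing it does not change the line bundle. What remains is a configuration of type $m(k)$, and each of these arises $c_k$ times. Now apply \eqref{eq:push} and Corollary \ref{cor:points}.
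\end{proof}

The summand $k=0$ is $S_m(a)$. It is the only summand exactly when $m$ satisfies the conditions of Theorem \ref{thm:B}.

\section{An obstruction to the mirror}\label{sec:obs}

\subsection{The first order obstruction}

Types of forms refer to the complex structure of Higgs bundles. A second complex structure $J$, anticommuting with it, gives a parallel map $T^{0,1}\to T^{1,0}$. Let $\iota$ be the even derivation of the algebra of forms which kills functions and $(0,1)$-forms, and sends a $(1,0)$-form $\xi$ to $\xi\circ J$. It commutes with $\db$, since $J$ is parallel.

Connections on a holomorphic bundle $V$ will always be compatible with its holomorphic structure, and $F$ will denote the $(1,1)$-part of the curvature. Changing the connection by $A$ changes $F$ by $\db A$. So the class
\[\ob(V)=[\iota F]\in H^2(\End V)\]
depends only on $V$. It is the usual obstruction to deforming $V$ to first order along the twistor family, and its vanishing passes to direct summands. A hyperholomorphic connection satisfies $F(v+\zeta Jv,w+\zeta Jw)=0$ for all $v,w\in T^{0,1}$ and $\zeta\in\C$. The term linear in $\zeta$ gives $\iota F=0$.

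Let $b_j$ be coordinates on an open set $U\subset\cA^1$, and put $\eta_j=\iota\,db_j$. These are $\db$-closed $(0,1)$-forms on $\check h^{-1}(U)$. Up to a constant, $\eta_j$ is the contraction of the K\"ahler form with the Hamiltonian vector field of $b_j$. These vector fields are a basis of the translations of each $M_a$, so the classes of the $\eta_j$ are a basis of $H^1(M_a,\cO)$. We use this to identify
\begin{equation}\label{eq:ident}
\Omega^1_U\cong R^1\check h_*\cO .
\end{equation}
For line bundles, holomorphic structures of the following kind also appear in \cite{Hit26}.

\begin{lemma}\label{lem:trace}
Let $\Theta=\sum\Theta_jdb_j$, where the $\Theta_j$ are commuting holomorphic matrices on $U$. Let $V$ be the trivial smooth bundle on $\check h^{-1}(U)$ with Dolbeault operator $\db+\sum\Theta_j\eta_j$.
\begin{enumerate}
\item If $d\Theta=0$, then $V$ has a connection with $\iota F=0$.
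\item If $\ob(V)=0$ and a matrix $e$ commutes with all $\Theta_j(a)$, then $\tr(e\,d\Theta)$ vanishes at $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $J$ is parallel and the Hessian is symmetric,
\[(\iota\partial\eta_j)(v,w)=(\nabla db_j)(Jv,Jw)-(\nabla db_j)(Jw,Jv)=0.\]
The connection $d+\sum\Theta_j\eta_j$ therefore has $\iota F=\sum_{j,k}(\partial\Theta_j/\partial b_k)\,\eta_k\wedge\eta_j$. This gives (1). In (2), $e$ is a holomorphic endomorphism of $V|_{M_a}$, so $\tr(e\,\iota F)$ is $\db$-exact on $M_a$. The claim follows because the $\eta_k\wedge\eta_j$ with $k<j$ give a basis of $H^2(M_a,\cO)$.
\end{proof}

\subsection{Modifications along a divisor}

A mirror is only prescribed over $\cA^0$, so we must control all its possible extensions. This is the purpose of the following residue formula.

\begin{lemma}\label{lem:residue}
Let $f$ be a coordinate on a small polydisc in $\cA^1$, and let $Y=\check h^{-1}\{f=0\}$. Let $V\subset V'$ be locally free sheaves over this polydisc which agree away from $Y$. Suppose that they have connections with $\iota F=\iota F'=0$, and that on the fibers outside $Y$ they are sums of line bundles in $\operatorname{Pic}^0$. Put $V_k=(V+f^kV')^{**}$. Then the sheaves $\mathcal Q_k=V_k/V_{k+1}$ are torsion free on $Y$, and the class $\gamma=\sum_{k\ge0}c_1(\mathcal Q_k)\in H^2(Y,\R)$ satisfies
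\[[\iota\,df]\wedge\gamma=0\quad\text{on every fiber }M_a\subset Y.\]
\end{lemma}

\begin{proof}
We have $V_0=V'$, $fV_k\subset V_{k+1}$, and $V_k=V$ for large $k$. The $\mathcal Q_k$ are torsion free on $Y$ because the $V_{k+1}$ are reflexive. The difference $A=\nabla-\nabla'$ has a pole of finite order along $Y$, meaning that some $f^lA$ is smooth, and $\db A=F-F'$. Consider the $(2,1)$-form
\[\tau(\nabla,\nabla')=\tr\big(A\wedge(F+F')\big).\]
As $\db\tau=\tr(F^2)-\tr(F'^2)$ is smooth, $\tau$ defines a class in $H^1(\Omega^2(lY)/\Omega^2)$ for large $l$. We claim that, up to a non-zero constant, this class is the image of
\[\textstyle\sum_kc_1(\mathcal Q_k)\in H^1(\Omega^1_Y)=H^1\big(\Omega^2(\log Y)/\Omega^2\big).\]

For three connections with consecutive differences $A$ and $A'$ we have
\[\tau(\nabla,\nabla')+\tau(\nabla',\nabla'')-\tau(\nabla,\nabla'')=-\db\tr(A\wedge A').\]
So the class is independent of the connections and additive in chains of bundles. The sheaf $\Omega^2(lY)/\Omega^2$ is an iterated extension of vector bundles on $Y$. By Hartogs' theorem, restriction to the complement of a subset of codimension two in $Y$ is injective on its $H^1$. We may therefore assume that all $V_k$ and $\mathcal Q_k$ are locally free, and treat a single step, in which $V'/V=\mathcal Q$ is a vector bundle on $Y$.

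Locally, a frame of $V$ is obtained by multiplying part of a frame of $V'$ by $f$. Glue the trivial connections of these frames, using the same partition of unity for $V$ and $V'$. Then $A=-\frac{df}f\rho$, where $\rho$ is the corresponding average of the local projections onto that part of the frame. As $F-F'$ is a multiple of $df$, we get $\tau=-2\frac{df}f\wedge\tr(\rho F')$. On $Y$, the kernel of $V'|_Y\to\mathcal Q$ is preserved by $\nabla'$ and killed by $\rho$, and $\rho$ induces the identity on $\mathcal Q$. So $\tr(\rho F')|_Y$ is the trace of the $(1,1)$-curvature of $\mathcal Q$. This proves the claim.

Return to the given connections. By the claim, $\tau$ is the sum of $\frac{df}f\wedge\sigma$, a smooth form, and $\db$ of a form with poles along $Y$. Here $\sigma$ is smooth and $\sigma|_Y$ represents $\gamma$ up to a non-zero constant. Let $\mathrm H_a$ denote restriction to $M_a$ followed by averaging over translations. It kills $\db$-exact forms and is continuous in $a$. As $f(a)\to0$, we obtain
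\[f(a)\,\mathrm H_a(\iota\tau)=\mathrm H_a(\iota\,df\wedge\sigma)+O(|f(a)|).\]
On the other hand, $\iota\tau=\tr(\iota A\wedge(F+F'))$ and $\db\iota A=0$. When $f(a)\ne0$ the bundle $V|_{M_a}$ is flat, so $F$ and $F'$ are $\db$-exact on $M_a$. Hence $\mathrm H_a(\iota\tau)=0$, and the lemma follows by passing to the limit.
\end{proof}

\subsection{The Lagrangian near a triple zero}\label{sub:triple}

Assume that the conditions of Theorem \ref{thm:B} fail, and fix $i\le n/2$ such that $m-\mathbf 1_i-\mathbf 1_{n-i}$ has non-negative entries.

\begin{lemma}\label{lem:triple}
There exist $a_0\in\cA^1$ and $c\in X$ with the following properties: $a_0(c)$ is a smooth point of $\{R=0\}$; the section $R_i(a_0)$ has a zero of order three at $c$; all other zeros of $R(a_0)$ are simple; and $a\mapsto R_i(a)|_{3c}$ is a submersion at $a_0$.
\end{lemma}

\begin{proof}
Write $a=(a_2,\dots,a_n)$. The quadratic invariant does not vanish on $\ker\omega_i$, so $R_i$ involves some $a_k$ with $k\ge3$. Choose $c$ such that $H^0(K^{1-k}(3c+c'))=0$ for all $c'\in X$. This is automatic by degree unless $g=2$ and $k=3$, and then it holds for general $c$ because $h^0(K^2)=3$. By Serre duality, $H^0(K^k)\to K^k|_{3c+c'}$ is surjective for all $c'$.

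Let $\mathcal T$ be the set of $a$ such that $a(c)$ is a smooth point of $\{R=0\}$, $\partial R_i/\partial a_k$ does not vanish at $a(c)$, and $\ord_cR_i(a)=3$. Taking $c'=c$, we see that $\mathcal T$ is non-empty and that $a\mapsto R_i(a)|_{3c}$ is a submersion along it. A tangent vector to $\mathcal T$ has arbitrary components $\dot a_j$ for $j\ne k$, and these prescribe only $\dot a_k|_{3c}$. So the evaluation map $\mathcal T\times(X\setminus c)\to\fc_K$ is a submersion. By Sard's theorem, a general $a_0\in\mathcal T$ is transverse over $X\setminus c$ to all strata of $\{R=0\}$. Its discriminant has simple zeros, so $X_{a_0}$ is smooth.
\end{proof}

By Weierstrass preparation there is a polydisc $U$ centered at $a_0$, with coordinates $(p,q,b')$, over which the zeros of $R_i(a)$ near $c$ are the roots $x_1,x_2,x_3$ of
\[x^3+px+q.\]
Here $x$ is a coordinate on $X$ translated by a function of $a$. Put $\Delta=\{4p^3+27q^2=0\}$ and $\Delta'=\Delta\setminus\{p=q=0\}$. For $U$ small, $U\setminus\Delta\subset\cA^0$.

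The $i$-block over $c$ extends to a set $\Sigma(x)$ of $n-i$ sheets of the nearby spectral curves. (If $i=n/2$, choose one of the two blocks.) A configuration consists of blocks far from $c$, which vary holomorphically over all of $U$, and labels $\epsilon_j\in\{1,-1,0\}$. The label says whether we take $\Sigma(x_j)$, its complement, or nothing over $x_j$.

Let $\widehat U\to U$ be the cover of degree six which orders the roots. Its quotient by the permutations preserving a given set of labels is smooth and contractible, so the bundle $L$ of Corollary \ref{cor:points} can be chosen holomorphically over it. Thus the covering $\cL_m\cap h^{-1}(U\setminus\Delta)$ extends to a finite flat cover $\widetilde U\to U$, which is a disjoint union of such quotients, with a holomorphic map $y:\widetilde U\to\cM^1$. By our choice of $i$ and by \eqref{eq:bound}, the labels $(1,-1,0)$ occur. So \emph{$\widehat U$ itself is a component of $\widetilde U$}.

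Regard $y$ as a family of points of $\operatorname{Pic}^0(M_a)$ and lift it to $R^1\check h_*\cO$. By \eqref{eq:ident}, the lift is $\theta=\sum\theta_jdb_j$ with $\theta_j\in\cO(\widetilde U)$. Let $\cP$ be the line bundle on $\widetilde M=\check h^{-1}(U)\times_U\widetilde U$ with Dolbeault operator $\db+\sum\theta_j\eta_j$, and let $\nu:\widetilde M\to\check h^{-1}(U)$ be the projection. Then $\nu_*\cP$ has the form considered in Lemma \ref{lem:trace}, where $\Theta_j$ is the matrix of multiplication by $\theta_j$ in a basis of $\cO(\widetilde U)$ over $\cO(U)$.

\begin{lemma}\label{lem:theta}
The map $y$ is injective over $\Delta'$. On each component of $\widetilde U$ we have
\begin{equation}\label{eq:theta}
\theta=\theta^++\textstyle\sum_j\epsilon_j\vartheta(x_j),
\end{equation}
where $\theta^+$ is a one-form on $U$, and $\vartheta(x)$ is a one-form on $U$ depending holomorphically on $x$, with $\partial\vartheta/\partial x$ nowhere zero.
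\end{lemma}

\begin{proof}
Over $\Delta'$ two roots collide. A point of $\widetilde U$ records the unordered pair of their labels, the remaining blocks, and $L$. If the pair is $\{1,-1\}$, the limit divisor contains a fiber, which we absorb into $L$. Lemma \ref{lem:spectral} then applies, with degrees $m-\mathbf 1_i-\mathbf 1_{n-i}$ in this case and $m$ in all others. So $y$ determines which case occurs, as well as $(L,\Gamma)$. These determine the point of $\widetilde U$.

The Prym variety has the same Lie algebra as $\Jac(X_a)/\pi^*\Jac(X)$, and modulo pullbacks a block and its complement are opposite. This gives \eqref{eq:theta}, with $\vartheta(x)$ the logarithm of the class of $\Sigma(x)-\Sigma(0)$. The derivative of $\vartheta$ pairs with a trace-free differential $\xi$ on $X_a$ as $\sum_{\Sigma(x)}\xi/dx$. We have $h^0(\pi^*\cO(x))=\sum_{k=0}^{n-1}h^0(K^{-k}(x))=1$, so holomorphic differentials take arbitrary values on $\pi^{-1}(x)$. Choose $\xi/dx$ equal to $1$ at a point of $\Sigma(x)$, to $-1$ at a point outside it, and to $0$ at the others. Subtracting $\frac1n\pi^*\tr\xi$ makes $\xi$ trace-free and does not change these values. The pairing is then $1$.
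\end{proof}

We will use the next elementary fact twice. The map $\psi(x,b')=(-\frac34x^2,-\frac14x^3,b')$ parametrizes $\Delta$ by the simple root of the cubic.

\begin{lemma}\label{lem:cusp}
Let $\xi_0,\xi_1,\xi_2$ be holomorphic one-forms on $U$ with $\psi^*\xi_0+x\psi^*\xi_1+x^2\psi^*\xi_2=0$. Then $\xi_0=-2\,\xi_1(\partial_p)\,dq$ at $a_0$.
\end{lemma}

\begin{proof}
Setting $x=0$ shows that $\xi_0$ has no $db'$-components at $a_0$. For $b'=0$, the $dx$-component divided by $-\frac34x$ is
\[2\xi_0(\partial_p)+x\big(2\xi_1(\partial_p)+\xi_0(\partial_q)\big)+O(x^2),\]
with the coefficients evaluated at $a_0$. Both coefficients must vanish.
\end{proof}

\subsection{Non-existence}

\begin{prop}\label{prop:rigid}
Let $V$ be a hyperholomorphic mirror of multiplicity $r$. After moving $a_0$ in $\{p=q=0\}$ and shrinking $U$, we have $V\cong(\nu_*\cP)^{\oplus r}$ over $U$. Moreover, $\theta$ is closed as a one-form on $\widetilde U$.
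\end{prop}

\begin{proof}
\emph{Step 1: a comparison map.} Let $\mathcal N$ be the direct image of $\mathcal Hom(\nu^*V,\cP)$ on $\widetilde U$. It has rank $r$ and is reflexive by Hartogs' theorem, so it is locally free outside codimension three. After moving $a_0$ and shrinking $U$, it is free. A basis gives a map $\nu^*V\to\cP^{\oplus r}$, hence
\[\varphi:V\longrightarrow V':=(\nu_*\cP)^{\oplus r}.\]
Over $U\setminus\Delta$ the spaces $\Hom(V|_{M_a},\cP_y)$ have constant dimension $r$, so they are the fibers of $\mathcal N$ by Grauert's theorem. Thus $\varphi$ is an isomorphism there. Locally over $U\setminus\Delta$, the bundle $V$ is then a sum of line bundles given by the branches of $\theta$. Lemma \ref{lem:trace}(2), applied to each of them, gives $d\theta=0$.

\emph{Step 2: the shape of $V'$ near $\Delta'$.} Work over a small neighborhood of a point of $\Delta'$, where $\Delta=\{f=0\}$. Each local component of $\widetilde U$ is either a single sheet or a double cover $w^2=f$. On a double cover write $\theta=\theta'+w\theta''$, with $\theta'$ and $\theta''$ pulled back from $U$. Both summands are closed. The two colliding roots have different labels, so $\theta''$ does not vanish along $\Delta$ by Lemma \ref{lem:theta}.

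The odd primitive of $w\theta''$ has vanishing differential along $w=0$, so it is $w^3\kappa$ for a function $\kappa$ on the base. Then $\theta''=\frac32\kappa\,df+f\,d\kappa$, so $\kappa$ is a unit. Rescaling $w$ and $f$, we may assume that $\theta''=df$. In the basis $1,w$ we get
\[\Theta=\theta'+\begin{pmatrix}0&f\\1&0\end{pmatrix}df,\]
which is closed. By Lemma \ref{lem:trace}(1), $V'$ has a connection with $\iota F'=0$ over our neighborhood.

We also see that, for $a\in\Delta'$, the bundle $\nu_*\cP|_{M_a}$ has one summand for each $\tilde a\in\widetilde U$ over $a$. This summand is $\cP_{y(\tilde a)}$ or a non-split extension of that line bundle by itself. As $y$ is injective over $\Delta'$,
\begin{equation}\label{eq:hom}
\Hom(\nu_*\cP|_{M_a},\cP_{y(\tilde a)})\ \text{ is spanned by evaluation at }\tilde a.
\end{equation}

\emph{Step 3: the class $\gamma$ vanishes.} Apply Lemma \ref{lem:residue} to $\varphi$, and suppose that $\gamma\ne0$ on the fibers. Identify all the groups $H^1(M_a,\C)$ for $a\in U$. Since $[\iota\,df]\wedge\gamma=0$, the real class $\gamma\in\Lambda^2H^1(M_a,\C)$ is decomposable, and its plane is spanned by $[\iota\,df]$ and its conjugate. This plane does not depend on $a\in\{f=0\}$. Take a non-zero real class in it. Its image in $R^1\check h_*\cO\cong\Omega_U^1$ is a holomorphic one-form $\xi$ which is nowhere zero on $U$ and is proportional to $df$ along $\{f=0\}$. Then $\psi^*\xi=0$ by analytic continuation. Lemma \ref{lem:cusp} gives $\xi(a_0)=0$, a contradiction.

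\emph{Step 4: $\varphi$ is an isomorphism.} Take a general $a\in\{f=0\}$ and a polarization of $M_a$. The bundle $V'|_{M_a}$ is semistable of degree zero. Multiplication by $f^k$ maps it generically onto the torsion free sheaf $\mathcal Q_k|_{M_a}$. So all these sheaves have non-negative degree, and by Step 3 they have degree zero.

Suppose that $\mathcal Q_0\ne0$. Then $\mathcal Q_0|_{M_a}$ is semistable, and has a stable torsion free quotient of degree zero. Since $V'|_{M_a}$ is filtered by the $\cP_{y(\tilde a)}$, one of them maps non-trivially to this quotient, and so is its double dual. We obtain a non-zero map $V'|_{M_a}\to\cP_{y(\tilde a)}$ which kills the image of $V$. By \eqref{eq:hom}, our basis of $\mathcal N$ becomes linearly dependent on the fiber over $\tilde a$. This cannot happen for general $a$. Indeed, the restriction of $\mathcal N$ to a smooth divisor in $\widetilde U$ injects into the direct image taken over that divisor, and the latter commutes with base change at general points.

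Hence $\mathcal Q_0=0$, and $\varphi$ is surjective at a general point of the irreducible divisor $\check h^{-1}(\Delta)$. So $\det\varphi$ has no zeros.
\end{proof}

\begin{prop}\label{prop:umbrella}
If $\theta$ is closed, then $\ob(\nu_*\cP)\ne0$.
\end{prop}

\begin{proof}
It suffices to treat the summand given by a component $\widehat U$ with labels $(1,-1,0)$. Put $u=x_1-x_2$ and $x=x_3$. Then $(u,x,b')$ are coordinates on $\widehat U$. The algebra $\cO(\widehat U)$ has basis $1,x,x^2,u,ux,ux^2$ over $\cO(U)$, with relations
\[x^3=-px-q,\qquad u^2=-3x^2-4p,\qquad\text{so that}\quad u^2x=3q-px.\]
By \eqref{eq:theta}, $\theta-\theta^+$ is odd in $u$. Thus
\[\theta=\theta^++u(\xi_0+x\xi_1+x^2\xi_2)\]
for one-forms $\xi_j$ on $U$, and $\xi_0(a_0)\ne0$ because it is the value of $\partial\vartheta/\partial x$ at $a_0$ and $x=0$. The even and odd parts of $\theta$ are both closed. Along $u=0$, the closedness of the odd part says that $\xi_0+x\xi_1+x^2\xi_2$ restricts to zero. The map $\{u=0\}\to U$ is $\psi$, so Lemma \ref{lem:cusp} gives
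\begin{equation}\label{eq:two}
\xi_0=-2\,\xi_1(\partial_p)\,dq\quad\text{at }a_0.
\end{equation}

Let $e$ be the constant matrix which sends the basis vector $x$ to $ux$ and kills the other five. At $a_0$ we have $u^2x=0$, and the multiples of $u$ are spanned by $u,ux,ux^2,x^2$. So both products of $e$ with multiplication by $u$ vanish at $a_0$, and $e$ commutes with every $\Theta_j(a_0)$. The form $\tr(e\Theta)$ is the coefficient of $x$ in $\theta\cdot ux$, which is its coefficient in $(3q-px)(\xi_0+x\xi_1+x^2\xi_2)$. That is,
\[\tr(e\Theta)=-p\,\xi_0+3q\,\xi_1+p^2\xi_2.\]
If the obstruction vanished, Lemma \ref{lem:trace}(2) would give $-dp\wedge\xi_0+3\,dq\wedge\xi_1=0$ at $a_0$, and in particular
\begin{equation}\label{eq:three}
\xi_0(\partial_q)=-3\,\xi_1(\partial_p)\quad\text{at }a_0.
\end{equation}
Equations \eqref{eq:two} and \eqref{eq:three} force $\xi_0(a_0)=0$, a contradiction.
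\end{proof}

\begin{theorem}\label{thm:B}
\ThmB
\end{theorem}

\begin{proof}
If the conditions hold, $\mathbb V_m$ is a hyperholomorphic mirror of multiplicity one by Propositions \ref{prop:hyper} and \ref{prop:decomp}. Suppose that they fail and that $V$ is a hyperholomorphic mirror. By Proposition \ref{prop:rigid}, $\theta$ is closed and $\nu_*\cP$ is a direct summand of $V$ over $U$. So $\ob(\nu_*\cP)=0$, contradicting Proposition \ref{prop:umbrella}.
\end{proof}

When the conditions fail, Proposition \ref{prop:decomp} gives a corrected form of the conjecture: the hyperholomorphic bundle $\mathbb V_m$ is mirror to the Lagrangian cycle $\sum_kc_k\cL_{m(k)}$, in which $\cL_m$ has coefficient one.

Two limits of these results should be kept in mind. First, we compare mirrors with $\Lambda^0_m$ fiber by fiber, and we require them to be bundles over $\cA^1$. We do not decide whether $\Lambda^0_m$ has a hyperholomorphic connection which is defined only over $\cA^0$ and is singular along its boundary. Second, for fixed components which are not of Borel type, both the intersection number and the mirror remain open in general.

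\end{document}
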